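\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\begin{document}
\title{How far below $\binom{rt}{r}$ is the rainbow matching threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(r,t)$ be the largest number of matchings of size $t$ in an $r$-uniform hypergraph, each in its own color, that have no rainbow matching of size $t$. For fixed $r\geq 3$, Pohoata, Sauermann and Zakharov proved that $F(r,t)$ has order $t^r$, with constants that differ by a factor of about $r^{2r}$. We show that, for $t$ large in terms of $r$,
\[F(r,t)=\Bigl(1-(1+\varepsilon)\frac{\ln r}{r}\Bigr)\binom{rt}{r},\]
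where $\varepsilon\to0$ as $r\to\infty$. We also show that $F(r,t)$ stays below $\binom{rt}{r}$ by a constant factor for every fixed $r\geq3$, and that its $r$-partite analogue stays below $t^r$ by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{$r$-graph} we mean a hypergraph whose edges have $r$ vertices each and may be repeated. It is \emph{$r$-partite} if its vertices can be split into $r$ parts so that each edge has one vertex in each part. A \emph{$t$-matching} consists of $t$ pairwise disjoint edges, and it is \emph{rainbow} in an edge-coloring if no color occurs on it twice. An $r$-graph is \emph{$(N,t)$-colored} if its edge multiset is partitioned into $N$ color classes, all of which are $t$-matchings. We write $F(r,t)$ for the maximum $N$ such that some $(N,t)$-colored $r$-graph has no rainbow $t$-matching, and $f(r,t)$ for the same maximum over $r$-partite $r$-graphs.

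The study of these numbers began with Aharoni and Berger~\cite{AB}, who conjectured that $f(r,t)=2^{r-1}(t-1)$. Alon~\cite{Al} disproved this through a connection with zero-sum problems. The first upper bound polynomial in $t$ is the main theorem of Glebov, Sudakov and Szab\'o~\cite{GSS}, which says that
\[F(r,t)<(r+1)^{2r+1}t^{2r+1}.\]
Munh\'a Correia, Sudakov and Tomon~\cite{MST} used exterior algebra to obtain $F(r,t)\leq (t-1)\binom{rt}{r}$. Pohoata, Sauermann and Zakharov~\cite{PSZ} then found the correct power of $t$. For $r\geq3$ and $t\geq 2r$ they proved
\[(\lfloor t/r\rfloor-1)^r\leq f(r,t)\leq F(r,t)\leq (r+1)^rt^r.\]

A short variation of the argument in~\cite{MST} gives $F(r,t)\leq\binom{rt}{r}$ and $f(r,t)\leq t^r$; see Lemma~\ref{lem:rado}. These are the dimensions of the spaces in which that argument takes place. Our main result goes below the dimension bound.

\begin{theorem}\label{thm:upper}
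For every sufficiently large $r$ and all $t\geq t_0(r)$,
\[F(r,t)\leq\Bigl(1-\frac{\ln r-40\ln\ln r}{r}\Bigr)\binom{rt}{r}.\]
\end{theorem}

The term $(\ln r)/r$ is best possible, including its constant.

\begin{theorem}\label{thm:lower}
Let $r$ be sufficiently large and put $\gamma_r=\bigl(\ln r+7\sqrt{\ln r\,\ln\ln r}\bigr)/r$. For all $t\geq t_0(r)$,
\[F(r,t)\geq(1-\gamma_r)\binom{rt}{r}\qquad\text{and}\qquad f(r,t)\geq(1-\gamma_r)t^r.\]
\end{theorem}

A second, purely algebraic, argument gives a smaller saving. It has the advantage of working for all $r\geq 3$ and in the $r$-partite setting.

\begin{theorem}\label{thm:all}
For every fixed $r\geq3$, as $t\to\infty$,
\[F(r,t)\leq\bigl(1-r^{-2}+o(1)\bigr)\binom{rt}{r}\qquad\text{and}\qquad f(r,t)\leq\bigl(1-r^{-2}+o(1)\bigr)t^r.\]
\end{theorem}

Together, the three theorems show that for every $r\geq3$ and all large $t$, the quantity $1-F(r,t)/\binom{rt}{r}$ lies between two absolute positive multiples of $(\ln r)/r$.

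\medskip
\noindent{\bf Notation.}
We put $B=\binom{rt}{r}$ and $q=\lceil\ln r\rceil$. Unless we say otherwise, $o(\cdot)$ refers to $t\to\infty$ with $r$ fixed. Constants in $O(\cdot)$ are absolute, and those in $O_r(\cdot)$ may depend on $r$. We write $z^{\pm}=\max\{\pm z,0\}$ and $w(S)=\sum_{v\in S}w(v)$, and $e-v+y$ stands for $(e\setminus\{v\})\cup\{y\}$. For nonnegative edge weights $p_e$, the \emph{load} of a vertex set is the total weight of the edges containing it. A \emph{fractional matching} is a weighting in which every vertex has load at most~$1$.

\section{Structure of nearly extremal examples}\label{sec:structure}

In this section we show that an example with almost $B$ colors is close to a complete $r$-graph on $rt$ vertices. We use three known results.
\begin{itemize}
\item (Rado~\cite{Ra}) Finite sets of vectors $A_1,\dots,A_N$ have linearly independent representatives if and only if $\bigcup_{j\in J}A_j$ has rank at least $|J|$ for every $J\subseteq[N]$.
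\item (Bollob\'as~\cite{Bo}) If $|A_i|=a$ and $|C_i|\leq c$ for $i\in[m]$, and $A_i\cap C_j=\emptyset$ exactly when $i=j$, then $m\leq\binom{a+c}{a}$.
\item (Kahn~\cite{Ka}) For all $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If a $k$-graph has a fractional matching of total weight $s$ in which every pair of vertices has load at most $\delta$, then it has a matching of size at least $(1-\varepsilon)s$.
\end{itemize}

Let $G$ be an $(N,t)$-colored $r$-graph with no rainbow $t$-matching. We identify parallel edges, so that each edge has a list of colors. Following~\cite{MST}, we work in the exterior algebra of $\mathbb F^{rt}$, where $\mathbb F$ is an infinite field of characteristic~$2$. This algebra is commutative. Assign vectors in general position to the vertices, and let $x_e$ be the product of the vectors of the vertices in $e$. A product of $t$ elements $x_e$ is nonzero exactly when the edges are pairwise disjoint.

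An element is \emph{simple} if it is a nonzero product of $r$ vectors. Note that simple elements have square zero. Given a set $\Phi$ of simple elements, call a product \emph{rainbow} if some of its factors belong to $\Phi$ and the others are elements $x_e$ whose edges can be given distinct colors from their lists. Call $\Phi$ \emph{admissible} if all rainbow products with $t$ factors vanish. The empty set is admissible.

\begin{lemma}\label{lem:rado}
If $\Phi$ is admissible, then one can choose an edge from each color class so that the $N$ corresponding elements $x_e$ are linearly independent modulo the span of $\Phi$.
\end{lemma}

\begin{proof}
Suppose not. By Rado's theorem there is a minimal set $J$ of colors whose edges span, modulo $\Phi$, a space of dimension less than $|J|$. Fix $j\in J$. By minimality, the colors in $J\setminus\{j\}$ have independent representatives, and these form a basis of that space. The product of the $t$ edges of color $j$ is nonzero. Express each of its factors through the representatives and $\Phi$, and expand. Some term is nonzero, and it uses no representative twice. This term is a rainbow product, a contradiction.
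\end{proof}

For the rest of this section, $r\geq3$ and $0<\eta\leq10^{-3}$ are fixed, $t$ is large, and $N\geq(1-\eta)B$. All error terms are uniform in $G$.

Choose a maximal set of edges whose elements $x_e$ form an admissible set. Call these edges \emph{free} and the remaining ones \emph{critical}, and let $E$ be the set of critical edges. A set of edges is \emph{independent} if its critical members can be given distinct colors from their lists. The independent sets form a matroid, namely a transversal matroid in which the free edges are coloops. No $t$-matching is independent. By maximality, for every $e\in E$ there is an independent $(t-1)$-matching $M_e$ disjoint from $e$. We fix such an $M_e$ together with a choice of distinct colors for its critical members, and put $V_e=V(M_e)\cup e$. Thus $|V_e|=rt$.

Lemma~\ref{lem:rado} gives an independent set $I\subseteq E$ of size $N$ whose elements $x_e$ are linearly independent. Let $V$ be any set of $rt$ vertices. The $x_g$ with $g\in\binom Vr$ form a basis of the $r$-th exterior power, and the expansion of $x_e$ involves only sets $g\supseteq e\cap V$. A nonzero $N\times N$ minor therefore yields
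\begin{equation}\label{eq:inj}
\text{an injection }\varphi:I\to\tbinom Vr\text{ with }\varphi(e)\supseteq e\cap V\text{ for all }e\in I.
\end{equation}

\begin{obs}\label{obs:deg}
Let $e\in E$ and let $T$ be a nonempty set of vertices.
\begin{itemize}
\item[(i)] Every edge that avoids $V(M_e)$ is spanned by $M_e$ in the matroid, and its colors are all used by $M_e$. At most $t-1$ such edges contain $T$.
\item[(ii)] The set $T$ lies in $O_r(t^{r-|T|})$ critical edges, and $|E|=O_r(t^r)$.
\end{itemize}
\end{obs}

\begin{proof}
Part (i) holds because no $t$-matching is independent and intersecting edges share no color. For (ii), given a critical edge $e\supseteq T$, enlarge $V(M_e)$ by one vertex of $e'\setminus e$ for each edge $e'\neq e$ that contains $T$ and avoids $V(M_e)$. The resulting set $C_e$ has at most $(r+1)t$ vertices, and Bollob\'as's theorem applies to the pairs $(e\setminus T,C_e)$. Finally, all but at most $t^2$ edges meet a given set $V(M_e)$, so $|E|=O_r(t^r)$.
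\end{proof}

The aim of the section is the following statement.

\begin{lemma}\label{lem:structure}
We have $|E|\leq(1+O(\eta))B$. Moreover, there are a set $V$ of $rt$ vertices and an independent set $W\subseteq E\cap\binom Vr$ with $|W|\geq(1-\eta-O(\eta^2))B$.
\end{lemma}

We first find an approximate fractional cover supported on $V(M_e)$, and then study it by means of an inequality for sums of random variables. This route from matchings to probability was used in~\cite{AFH}.

\begin{claim}\label{cl:cover}
For every $e\in E$ there is $w:V(G)\to[0,1]$, vanishing outside $V(M_e)$, such that $w(h)=1$ for all $h\in M_e$ and $\sum_{g\in E}(1-w(g))^+=o(t^r)$.
\end{claim}

\begin{proof}
Write $M=M_e$, and suppose that the sum is at least $\delta t^r$ for every such $w$, where $\delta>0$ is fixed. In this proof, constants may also depend on $\delta$. By the minimax theorem there are weights $p_g\in[0,1]$ on $E$, with vertex loads $p(v)$, such that
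\[\sum_{g}p_g-\sum_{h\in M}\max_{v\in h}p(v)\geq\delta t^r.\]
Set $p_g=0$ if $g$ has a color used by $M$ or has two vertices in one member of $M$. This affects $O_r(t^{r-1})$ edges. Then divide all weights by a suitable constant times $t^{r-1}$. By Observation~\ref{obs:deg}, vertex loads are now at most $1/2$, pair loads are $O_r(1/t)$, and the total weight is $O_r(t)$. The left-hand side above is now at least $3\gamma t$ for a constant $0<\gamma<1/2$.

\emph{Open} each $h\in M$ independently with probability $\pi_h=\gamma+\max_{v\in h}p(v)$, and put
\[p'_g=p_g\prod_{h\in M:\ h\cap g\neq\emptyset}\frac{\mathbf 1[h\text{ is open}]}{\pi_h}.\]
If $m$ denotes the number of open members, then $\Ex(\sum_gp'_g-m)\geq2\gamma t$.

Fix a vertex $v$. If it lies in a member of $M$, condition on that member being open, since otherwise $p'(v)=0$. Then $p'(v)$ has mean at most $1-\gamma$. Its variance is $O_r(p(v)/t)$, because the terms of $g,g'\ni v$ are independent unless both edges meet a member of $M$ not containing $v$, and for each $g$ such edges $g'$ have total weight $O_r(1/t)$. Hence $\Ex(p'(v)-1)^+=O_r(p(v)/t)$, and the sum of these quantities over all $v$ is $O_r(1)$. Lowering the weights to remove all overloads, we obtain in some outcome a fractional matching of weight at least $m+\gamma t$. It avoids the unopened members of $M$ and has pair loads $O_r(1/t)$.

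Add to each edge one of its colors as an extra vertex. A color has load $O_r(t^{2-r})=o(1)$, so Kahn's theorem gives more than $m$ disjoint edges with distinct colors. With the unopened members of $M$ they form an independent matching of size at least $t$, a contradiction.
\end{proof}

The stopping-time argument in the next proof is in the style of Hoffmann-J\o rgensen~\cite{HJ}.

\begin{claim}\label{cl:prob}
Let $X_1,\dots,X_r$ be independent copies of a bounded nonnegative random variable with mean $1$, and let $S=\sum_i(X_i-1)$. If $\Prb(S<0)\leq\eta$, then $\Prb(S\geq\min_iX_i)\leq144\eta$.
\end{claim}

\begin{proof}
Let $S_j$ be the partial sums of $S$. Put $m=\Ex S^-$, $b=\Ex(S^-)^2$ and $u=\max\{1,4m\}$. Let $\tau$ be the first $j$ with $S_j<-u$, if there is one. By Doob's inequality, $\tau$ exists with probability at most $m/u\leq1/4$. In that case $S_\tau\geq-u-1\geq-2u$, so $S^-\leq2u+(S-S_\tau)^-$. By Jensen's inequality, the conditional second moment of $(S-S_\tau)^-$ is at most $b$. If $\tau$ does not exist, then $S^-\leq u$. Thus
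\[b\leq um+\frac mu(8u^2+2b)\leq9um+\frac b2,\]
and so $b\leq18um$. By Cauchy--Schwarz, $m^2\leq\eta b$, which gives $m\leq18\eta u$. As $72\eta<1$, this forces $u=1$ and $m\leq18\eta$.

If $S\geq\min_iX_i$, then either $S\geq1/2$ or some $X_i<1/2$. In both cases $\max_j|S_j|\geq1/4$. By Doob's inequality this has probability at most $4\Ex|S|=8m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $e\in E$ and take $w$ from Claim~\ref{cl:cover}. Choose $\delta=\delta(t)\to0$ slowly, and call a set $T$ \emph{heavy} if $w(T)\geq1-\delta$. Then all but $o(t^r)$ critical edges are heavy. By~\eqref{eq:inj}, at least $(1-\eta-o(1))B$ of the $r$-subsets of $V_e$ are heavy. We assert that
\begin{equation}\label{eq:heavy}
\text{at most $150\eta B$ of the $r$-subsets of $V_e$ have a heavy proper subset.}
\end{equation}
Suppose that this fails for arbitrarily large $t$. For a uniform $v\in V_e$, the variable $rw(v)$ takes values in $[0,r]$ and has mean $1-1/t$. Pass to a subsequence along which it converges in distribution. The limit has mean $1$. Since the events concerned are closed, it satisfies $\Prb(S\geq0)\geq1-\eta$ and $\Prb(S\geq\min_iX_i)\geq150\eta$. This contradicts Claim~\ref{cl:prob}.

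If $g\in I$ is heavy and not contained in $V_e$, then $g\cap V_e$ is a heavy proper subset of $\varphi(g)$. Hence at least $(1-152\eta)B$ edges of $I$ lie in $V_e$. Now fix $e_0\in E$ and put $V=V_{e_0}$. From here on, ``heavy'' refers to $e_0$. For every $e\in E$, at least $(1-304\eta)B$ edges of $I$ lie in $V\cap V_e$. Therefore $(|V\cap V_e|/rt)^r\geq1-304\eta$, which implies
\begin{equation}\label{eq:close}
|V_e\setminus V|\leq400\eta t .
\end{equation}

Let $R$ be a set of critical edges, none contained in $V$, and let $s>0$ be a constant. Suppose that for each heavy $e\in R$, at most $st$ edges $e'\in R$ with $e'\cap V=e\cap V$ avoid $V(M_e)$. Put $\sigma=s+400\eta$. We show that
\begin{equation}\label{eq:out}
|R|\leq150\eta(\exp(\sigma)-1)B+o(t^r).
\end{equation}
Fix a heavy $T\subseteq V$ of size $r-j$, where $1\leq j\leq r-1$. For $e\in R$ with $e\cap V=T$, let $C_e$ consist of $V(M_e)\setminus V$ and one vertex of $e'\setminus e$ for each $e'\neq e$ as above. By~\eqref{eq:close}, $|C_e|\leq\sigma t$. Bollob\'as's theorem, applied to the pairs $(e\setminus V,C_e)$, shows that there are at most $(1+o(1))(\sigma t)^j/j!$ such edges $e$. By~\eqref{eq:heavy}, the number of choices for $T$ is at most $150\eta\binom{rt}{r-j}\leq(150\eta+o(1))Bt^{-j}$. Summing over $j$ gives~\eqref{eq:out}.

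By Observation~\ref{obs:deg}(i), we may apply~\eqref{eq:out} with $s=1$ to all critical edges not contained in $V$. This gives $|E|\leq(1+O(\eta))B$.

Next let $W$ be a basis of $E\cap\binom Vr$ in the matroid, and extend it to a basis $W\cup R$ of $E$. Then $|W|+|R|\geq N$. By~\eqref{eq:close}, all but at most $400\eta t$ members of $M_e$ lie in $V$, and so are free or spanned by $W$. The edges of $R$ avoiding $V(M_e)$ are spanned by $M_e$, and they stay independent when $W$ and all free edges are added. So there are at most $400\eta t$ of them. Now~\eqref{eq:out} with $s=400\eta$ gives $|R|=O(\eta^2)B$, as required.
\end{proof}

\section{Upper bound for the general case}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}. The idea is to take $e$ together with some random members of $M_e$, and to repartition their vertices into edges of $W$ whose colors are still unused. Only vertices of low degree can obstruct this. We choose $e$ so that $M_e$ contains many edges into which such vertices can be swapped. The vertices for which this fails spoil about $\eta t$ members of $M_e$. Avoiding these members multiplies the density of non-edges by about $\exp(r\eta)$, and we can afford this as long as $r\eta$ is slightly below $\ln r$.

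The repartitioning relies on the following lemma.

\begin{lemma}\label{lem:array}
Let $r$ be large, $\theta=q^{-8}$ and $L=q^{15}$. Let $\nu=\nu_1\times\dots\times\nu_r$ be a product of probability measures on finite sets. Let $U$ be a set of $r$-tuples with $\nu(U)\leq\theta^2$ and $\nu(U\mid x_i=v)\leq\theta$ for all $i$ and $v$. Write $L$ independent samples from $\nu$ as the lines of an $L\times r$ array. With probability at least $1-r^{-4}$, the entries within each column can be permuted so that no line belongs to $U$.
\end{lemma}

\begin{proof}
The \emph{$\rho$-copy} of a tuple $z$ keeps each entry with probability $\rho$ and resamples it otherwise, independently. Let $g_z(\rho)$ be the probability that this copy lies in $U$. By the Efron--Stein decomposition (see~\cite[Chapter 8]{OD}), $g_z(\rho)=\sum_d\psi_d(z)\rho^d$, where
\[\psi_0=\nu(U),\qquad\psi_1(z)=\sum_i\bigl(\nu(U\mid x_i=z_i)-\nu(U)\bigr),\qquad\sum_d\Ex_\nu\psi_d^2=\nu(U).\]
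Put $D=q^3$. Call $z$ \emph{tame} if $\sum_d\psi_d(z)^2\leq\exp(D)$ and $\psi_1(z)\leq\theta(D+1)$. The summands of $\psi_1$ are independent, centered and at most $\theta$ in absolute value, and their variances add up to at most $\theta^2$. Using $\exp(y)\leq1+y+y^2$ for $|y|\leq1$, we get $\Ex_\nu\exp(\psi_1/\theta)\leq\exp(1)$. So a sample from $\nu$ fails to be tame with probability at most $2\exp(-D)$.

Let $z$ be tame, and let $P$ be the truncation of $g_z$ to degrees at most $D$. On $[0,1/2]$ we have $|g_z-P|\leq2\exp(D/2)\rho^{D+1}\leq\rho^2$, and in particular $|P|\leq2$. The Markov brothers' inequality says that $\max|P'|\leq(2D^2/\ell)\max|P|$ on an interval of length $\ell$, for any polynomial $P$ of degree at most $D$. Two applications give $|P''|\leq32D^4$ on $[0,1/2]$. Hence
\begin{equation}\label{eq:tame}
g_z(\rho)\leq\theta^2+\theta(D+1)\rho+17D^4\rho^2\leq\frac1{4L}\qquad\text{for }0\leq\rho\leq\frac{3q}L.
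\end{equation}

A \emph{mixture} of the array takes a uniformly random entry from each column. Let $Y$ be $L$ times the probability, given the array, that a mixture lies in $U$. After random permutations of the columns, the expected number of lines in $U$ is $Y$. So it suffices to bound $\Prb(Y\geq1)$. Let $x^1,x^2,\dots$ be mixtures chosen independently given the array, and put $p_j=\Prb(x^1,\dots,x^j\in U)$. Then $\Ex Y^j=L^jp_j$ and $p_1\leq1/(4L)$.

For $1\leq j<3q$, reveal the positions and entries used by $x^1,\dots,x^j$. Form $z$ by letting $z_i$ be each revealed entry of column $i$ with probability $1/j$, and a fresh sample from $\nu_i$ with the remaining probability. The unconditional law of $z$ is $\nu$. Given what was revealed, $x^{j+1}$ has the same law as the $(j/L)$-copy of $z$. By~\eqref{eq:tame}, $p_{j+1}\leq p_j/(4L)+2\exp(-D)$. Consequently
\[\Prb(Y\geq1)\leq L^{3q}p_{3q}\leq4^{-3q}+4L^{3q}\exp(-D)\leq r^{-4}.\qedhere\]
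\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r$ be large and $\eta=(\ln r-40\ln\ln r)/r$. Suppose that $t$ is large and that some $(N,t)$-colored $r$-graph with $N\geq(1-\eta)B$ has no rainbow $t$-matching. We keep the notation of Section~\ref{sec:structure} and take $V$ and $W$ from Lemma~\ref{lem:structure}. Put $\mu=\eta+1/r$, so that $\mu\leq q/r$. Call a tuple in $V^r$ \emph{bad} if its entries do not form an edge of $W$. At most $\mu B$ of the $r$-subsets of $V$ are missing from $W$, and a uniform tuple $x\in V^r$ is bad with probability at most $\mu$.

Call $y\in V$ \emph{poor} if $\Prb(x\text{ is bad}\mid x_1=y)>q^{25}/r$. Let $\Gamma$ be the set of poor vertices, and put $p=|\Gamma|/t$. The number $\xi$ of poor entries of $x$ is binomial with mean $p$, so $\Ex\exp(\xi)\leq\exp(2p)$. From $\xi\leq2p+q+\exp(\xi-2p-q)$ we obtain
\[pq^{25}/r\leq\Ex\bigl(\xi\,\mathbf 1[x\text{ is bad}]\bigr)\leq(2p+q)\mu+1/r.\]
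Hence $p\leq2q^{-23}$.

The \emph{cost} of an $r$-set $e\subseteq V\setminus\Gamma$ is the number of pairs $(v,y)\in e\times\Gamma$ with $e-v+y\notin W$. Each non-edge is counted at most $rt$ times, so all costs add up to at most $\mu rtB$. Call $e\in W$ \emph{nice} if it avoids $\Gamma$ and has cost at most $(1+1/q)\mu rt$. The number of nice edges is at least
\[\Bigl(1-\frac1{1+1/q}-p-\mu\Bigr)B\geq\frac B{2q}.\]

\begin{claim}\label{cl:nice}
There is a nice edge $e$ such that $M_e$ contains $k=\lceil r/q^3\rceil$ nice edges.
\end{claim}

\begin{proof}
The set $M_e\cup\{e\}$ contains a circuit of the matroid. This circuit contains $e$ and lies in $E$. If the claim fails, every nice edge therefore lies in a circuit of $E$ with at most $k$ nice edges. We can then greedily select at least $B/(2qk)$ circuits, each with an element belonging to none of the earlier ones. It follows that $|E|-\operatorname{rank}(E)\geq B/(2qk)\geq q^2B/(4r)$. But $\operatorname{rank}(E)\geq N$, so Lemma~\ref{lem:structure} gives $|E|-\operatorname{rank}(E)=O(qB/r)$. This is a contradiction for large $r$.
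\end{proof}

Fix such an edge $e$ and nice edges $e_1,\dots,e_k\in M_e$. In the members of $M_e$, replace the vertices outside $V$ bijectively by the vertices of $V\setminus V_e$. This gives a partition of $V\setminus e$ into $t-1$ sets of size $r$, which we call \emph{rows}. The edges $e_1,\dots,e_k$ are among the rows.

Fix distinct colors for the edges of $W$. Obtain $W'$ by deleting from $W$ the at most $t-1$ edges whose color is used by $M_e$. It is enough to
\begin{equation}\label{eq:goal}
\text{partition the union of $e$ and some of the rows into edges of $W'$.}
\end{equation}
Indeed, these edges and the members of $M_e$ that correspond to the other rows would form an independent $t$-matching. From now on ``bad'' refers to $W'$, while $\Gamma$ stays the same. Since $r\geq3$, the probability of being bad changes by $o(1)$, even conditionally on one entry.

A vertex $v\in e_j$, where $j\in[k]$, is a \emph{substitute} of $y\in\Gamma$ if $e_j-v+y\in W'$. Call $y$ \emph{stuck} if it has fewer than $kr/q$ substitutes. Each edge of $W\setminus W'$ has the form $e_j-v+y$ in at most one way. So the number of stuck vertices is at most
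\[\frac{k(1+1/q)\mu rt+t}{(1-1/q)kr}\leq\Bigl(\mu+\frac3r\Bigr)t.\]
Call a row \emph{usable} if it has no stuck vertex and is not one of $e_1,\dots,e_k$. The union $V'$ of the usable rows satisfies
\[\Bigl(\frac{|V|}{|V'|}\Bigr)^r\leq\Bigl(1-\mu-\frac4r\Bigr)^{-r}\leq\exp(r\eta+6)\leq rq^{-39}.\]
Consequently, a uniform tuple from $(V')^r$ is bad with probability at most $2q^{-38}$. If a given entry is replaced by a fixed vertex of $V\setminus\Gamma$, the tuple is bad with probability at most $2q^{-14}$. Also, it has a poor entry with probability at most $2p\leq4q^{-23}$.

Call a tuple with entries in $V'\cup e$ \emph{acceptable} if one of the following holds:
\begin{itemize}
\item it has no poor entry and is not bad;
\item it has exactly one poor entry $y$, and for at least half of the substitutes $v$ of $y$, replacing $y$ by $v$ gives a tuple that is not bad.
\end{itemize}
Let $U$ be the set of tuples that are not acceptable. A uniform tuple from $(V')^r$ lies in $U$ with probability at most $5q^{-23}$. If a given entry is replaced by any fixed vertex of $V'\cup e$, this probability is at most $5q^{-14}$. For a poor vertex this follows by averaging over its substitutes, none of which is poor.

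Let $L=q^{15}$. Define ordered $r$-sets $h_{a,b}$, for $(a,b)\in[L]\times\mathbb Z_r$, whose vertices are indexed by $\mathbb Z_r$. Take $h_{1,0}=e$, and let the others be independent uniform usable rows, each in a uniformly random order. Split their vertices into $r$ arrays: for $c\in\mathbb Z_r$, the entry of array $c$ in line $a$ and column $i$ is the $i$-th vertex of $h_{a,c-i}$. Each array takes exactly one vertex from each $h_{a,b}$. So its entries are independent and uniform on $V'$, except for one vertex $v_c\in e$ in line $1$ and column $c$.

Apply Lemma~\ref{lem:array} with $\nu_i$ uniform on $V'$ for $i\neq c$, and with $\nu_c$ equal to $v_c$ with probability $1/r$ and uniform on $V'$ otherwise. The bounds on $U$ change by at most $1/r$, so the hypotheses hold. Array $c$ is distributed as the array of the lemma, conditioned on $v_c$ appearing in line $1$ and nowhere else. That event has probability at least $1/(2r)$. So with probability at least $1-2r^{-2}$, all $r$ arrays can be rearranged into acceptable lines.

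The sets $h_{a,b}$ are distinct with probability $1-o(1)$. The expected number of poor entries is at most $4rLq^{-23}=4rq^{-8}$, so with probability at least $1-8q^{-4}$ there are fewer than $k/(2q)$ of them. Fix an outcome in which all three events occur.

Consider a line with a poor entry $y$. At least $kr/(2q)$ substitutes of $y$ turn it into an edge of $W'$, and they come from at least $k/(2q)$ different edges $e_j$. We can therefore greedily choose such a substitute $v\in e_j$ for each of these lines, using a different $j$ each time. Put $v$ in the place of $y$, and add the edge $e_j-v+y\in W'$. This achieves~\eqref{eq:goal} and completes the proof.
\end{proof}

\section{Upper bound for all $r$ and for the $r$-partite case}

This section uses only Lemma~\ref{lem:rado}. We pass through a chain of subspaces and lose some dimension at each step. The use of leading monomials is the usual one from algebraic shifting.

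\begin{proof}[Proof of Theorem~\ref{thm:all}]
We treat both bounds together. In the $r$-partite case, write $\mathbb F^{rt}=Z_1\oplus\dots\oplus Z_r$ with $\dim Z_i=t$, and place the vertices of part $i$ in general position in $Z_i$. In this case we require a simple element to have one vector from each $Z_i$. The proof of Lemma~\ref{lem:rado} is unchanged.

Let $X$ be the span of the simple elements. Its dimension is $B$ in the general case and $t^r$ in the $r$-partite case. We write $\dim X=(\kappa+o(1))t^r$, where $\kappa=r^{r-1}/(r-1)!$ or $\kappa=1$, respectively.

By Zorn's lemma there is a maximal admissible set $\Phi$ of simple elements. Let $\Lambda$ be the span of the $N$ elements given by Lemma~\ref{lem:rado}. We may assume that $N>(1-r^{-2})\dim X$. Then $\Phi$ spans a space of dimension less than $r^{-2}\dim X$.

Put $s=\lfloor t/r\rfloor$. We construct subspaces $\mathbb F^{rt}=K_0\supset\dots\supset K_s$, where $K_j$ has codimension $rj$. In the $r$-partite case, $K_j$ will be a sum of subspaces of codimension $j$ in each $Z_i$. Let $X_j$ be the span of the simple elements with all vectors in $K_j$, and let $c_j$ be the codimension of $\Lambda\cap X_j$ in $X_j$.

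Suppose that $j<s$ and $K_j$ has been defined. Since $\dim X_j\geq((1-1/r)^r-o(1))\dim X>r^{-2}\dim X$, there is a simple element $x\notin\Phi$ with all vectors in $K_j$. By maximality there is a rainbow product $h_1\cdots h_{t-1}$ with $xh_1\cdots h_{t-1}\neq0$. The vectors of these $t$ factors form a basis of $\mathbb F^{rt}$, and all monomials below refer to this basis. Let $K_{j+1}$ be the intersection of $K_j$ with the span of the vectors of $h_1,\dots,h_{t-1}$. It has the required form. With $m=t-1-rj$, we show that
\begin{equation}\label{eq:step}
c_j-c_{j+1}\geq\kappa\, m(m-1)\cdots(m-r+2)-t.
\end{equation}

Choose $rj$ basis vectors that span a complement of $K_j$. None of them belongs to $x$. Keep $m$ of the factors $h_i$ that contain none of them. Let $\Sigma$ be the set of monomials in $X$ that use only vectors of $x$ and of the kept factors, and that use at least one vector of $x$. The coordinate projection $\pi:X\to\mathbb F^\Sigma$ maps $X_j$ onto $\mathbb F^\Sigma$ and vanishes on $X_{j+1}$. So $\pi(\Lambda)$ has codimension at most
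\[\dim X_j/\bigl((\Lambda\cap X_j)+X_{j+1}\bigr)=c_j-c_{j+1}.\]
Let $\Lambda'$ be the span of those generators of $\Lambda$ whose colors are not used by $h_1,\dots,h_{t-1}$. Then $\pi(\Lambda')$ has codimension at most $c_j-c_{j+1}+t$.

Give the basis vectors the weights $2^0,\dots,2^{rt-1}$, and add $2^{rt}$ to the weight of each vector of $x$. The weight of a monomial is the sum of the weights of its vectors, so distinct monomials have distinct weights. Call a monomial \emph{leading} if it is the heaviest monomial of some nonzero element of $\pi(\Lambda')$. There are exactly $\dim\pi(\Lambda')$ leading monomials.

Let $y_0=x$, and let $y_1,\dots,y_{r-1}$ be a uniformly random sequence of distinct kept factors. Index the vectors of each $y_b$ by $\mathbb Z_r$. In the $r$-partite case we do this according to the parts, and in the general case we do it at random for $b\geq1$. For $i\in\mathbb Z_r$, let $g_i\in\Sigma$ be the product, over all $b$, of the $(i+b)$-th vector of $y_b$.

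Suppose that each $g_i$ is the heaviest monomial of $\pi(u_i)$ for some $u_i\in\Lambda'$. Multiply all the $u_i$ and the $t-r$ factors $h_l$ other than $y_1,\dots,y_{r-1}$. A monomial of $u_i$ can contribute only if it uses vectors of $y_0,\dots,y_{r-1}$ alone. Such a monomial lies in $\Sigma$ or has no vector of $x$, so it is lighter than $g_i$ unless it equals $g_i$. But every contributing choice of monomials uses all $r^2$ of these vectors, and so has the same total weight as the $g_i$. Thus exactly one choice contributes, and the product is nonzero. Expanding the $u_i$ gives a nonzero rainbow product with $t$ factors, which is impossible.

So in every outcome some $g_i$ is not leading. Each $g_i$ is uniformly distributed on a set of $\kappa\,m(m-1)\cdots(m-r+2)$ monomials, and these $r$ sets are disjoint. Hence at least this many monomials of $\Sigma$ are not leading, which proves~\eqref{eq:step}. Summing over $j<s$ and using $r\geq3$, we conclude that
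\[\dim X-N=c_0\geq(1-o(1))\kappa\,t^r/r^2.\qedhere\]
\end{proof}

\section{Lower bound}

We construct an $r$-graph on exactly $rt$ vertices in which almost all edges are arranged in groups of size $k$, and every perfect matching contains a whole group. Giving each group only $k-1$ colors then rules out rainbow $t$-matchings. As in~\cite{PSZ}, a small set of control vertices decides which other vertices remain to be covered. Vertices that force the use of a particular edge also appear there, and in~\cite{BDY}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r$ be large, and put
\[\ell=\ln r,\qquad a=\bigl\lceil\sqrt{\ell/\ln\ell}\,\bigr\rceil,\qquad\lambda=\ell+a\ln(2\ell),\qquad k=\Bigl\lfloor\frac{ar}{5\lambda}\Bigr\rfloor.\]
We start with a \emph{model} made of $Q$ disjoint ordered $r$-sets, called \emph{rows}, where $Q$ is large in terms of $r$. The $h$-th vertices of the rows form part $h$. Declare $\lfloor\lambda Q/r\rfloor$ rows \emph{special}, and call the first vertex of each special row a \emph{guard}.

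Let $\mathcal K$ consist of all $r$-subsets of the model in the general case, and of those with one vertex in each part in the $r$-partite case. Let $W_0$ consist of the members of $\mathcal K$ that meet $r$ distinct rows, contain no guard, and have between $a$ and $4\lambda$ vertices in special rows.

A random member of $\mathcal K$ contains a guard with probability at most $\lambda/r$. As $Q\to\infty$, the number of its vertices in special rows converges in distribution to a binomial variable $\xi$ with parameters $r$ and $\lambda/r$. We have $\Prb(\xi<a)=O(\lambda^a\exp(-\lambda))=O(1/r)$ and $\Prb(\xi>4\lambda)\leq\exp(-2\lambda)$. Hence, for large $Q$,
\begin{equation}\label{eq:W0}
|W_0|\geq\Bigl(1-\frac{\lambda+O(1)}r\Bigr)|\mathcal K|.
\end{equation}

The next claim uses the random deletion idea of Frankl and F\"uredi~\cite{FF}.

\begin{claim}\label{cl:groups}
For large $Q$ there is $W\subseteq W_0$ with $|W|\geq(1-2/r)|W_0|$ that can be partitioned into \emph{groups} of $k$ edges with the following property. The vertices of each group lie in $kr$ distinct rows and contain no other member of $W$.
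\end{claim}

\begin{proof}
In this proof $o(\cdot)$ refers to $Q\to\infty$. Reserve each $r$-subset of the model independently with probability $1/r$. A \emph{candidate} is a set of $k$ members of $W_0$ that together meet $kr$ distinct rows. It is \emph{valid} if its members are unreserved and all other $r$-subsets of its union are reserved.

Each $e\in W_0$ lies in $(1+o(1))\binom{|W_0|}{k-1}$ candidates. Given that $e$ is unreserved, all of them are valid with the same positive probability, which does not depend on $Q$. Two of them are independent if their unions meet only in $e$, and this is true of almost all pairs. By Chebyshev's inequality there is therefore an outcome in which $(1-1/r+o(1))|W_0|$ members of $W_0$ are unreserved, and all but $o(|W_0|)$ of these lie in $(1+o(1))\Delta$ valid candidates. Here $\Delta$ has order $|W_0|^{k-1}$.

Discard the candidates that contain an exceptional member, and give the remaining valid candidates equal weights $(1-o(1))/\Delta$. This yields a fractional matching on the vertex set $W_0$ with total weight $(1-1/r-o(1))|W_0|/k$ and pair loads $o(1)$. Kahn's theorem now provides the groups. No group contains a further member of $W$, because all members of $W$ are unreserved.
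\end{proof}

We also need a simple gadget.

\begin{claim}\label{cl:switch}
Let $P$ be a nonempty set of vertices, called \emph{ports}, with equally many in each of $r$ parts. There is an $r$-partite $r$-graph on $P\cup Y$, where $|Y|=(r-1)|P|$, in which exactly two matchings cover $Y$. One of them covers all of $P$ and the other covers none of $P$.
\end{claim}

\begin{proof}
Take two partitions into $r$-partite edges: a partition of $P\cup Y$ with one port in each edge, and a partition of $Y$. Form a bipartite multigraph whose nodes are the edges of the two partitions, and in which each $y\in Y$ joins the two nodes containing it. It suffices to make this multigraph connected. Suppose that it has two components. All degrees are at least $2$, so we can take $y$ on a cycle in one component, and $y'$ from the same part in another. Exchanging $y$ and $y'$ in the second partition merges the two components. Repeat until only one is left.
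\end{proof}

We call this $r$-graph a \emph{switch}. It is \emph{closed} when the matching that covers the ports is used, and \emph{open} when the other matching is used.

Order each $e\in W$ as $(e(1),\dots,e(r))$, following the parts in the $r$-partite case. Take $n$ disjoint copies of the model. For $\mathbf c\in[n]^r$, the \emph{lift} $e^{\mathbf c}$ consists of the vertex $e(i)$ from copy $c_i$, for each $i$. For a group $g=\{e_1,\dots,e_k\}$, put $g^{\mathbf c}=\{e_1^{\mathbf c},\dots,e_k^{\mathbf c}\}$. The sets $g^{\mathbf c}$ partition the $|W|n^r$ lifts.

A \emph{slot} is a triple $s=(i,j,h)\in[r]\times[k]\times[r]$. We add the following new vertices and switches, with parts numbered modulo $r$:
\begin{itemize}
\item a vertex $d_{ij}$ in part $i$, for all $i\in[r]$ and $j\in[k]$;
\item for each slot $s$, a set $Z_s$ with one vertex in each part other than $h$, $h+1$ and $h+2$;
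\item for each group $g$, a switch with a port $\alpha_{g,s}$ in part $h+1$ for every slot $s$;
\item for each $(c,i)\in[n]\times[r]$, a switch with a port $\beta_{c,s}$ in part $h+2$ for every slot $s$ with first coordinate $i$.
\end{itemize}
Given a group $g=\{e_1,\dots,e_k\}$, a copy $c$ and a slot $s=(i,j,h)$, consider the row of $e_j(i)$ in copy $c$. Let $v(g,c,s)$ be its $h$-th vertex, unless that vertex is the copy of $e_j(i)$ itself, in which case let $v(g,c,s)=d_{ij}$. The \emph{control edge} of $(g,c,s)$ is
\[Z_s\cup\{\alpha_{g,s},\ \beta_{c,s},\ v(g,c,s)\}.\]
Let $H$ consist of the rows of all copies, the lifts, the edges of the switches and the control edges. In the $r$-partite case $H$ is $r$-partite.

For each $g$ and $\mathbf c$, define a perfect matching $M(g,\mathbf c)$ of $H$ as follows. Open the switch of $g$ and the switches of $(c_1,1),\dots,(c_r,r)$, and close all the others. Add the control edges of $(g,c_i,s)$ for all slots $s=(i,j,h)$, the lifts in $g^{\mathbf c}$, and all rows disjoint from these lifts.

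\begin{claim}\label{cl:pm}
Every perfect matching of $H$ contains some $g^{\mathbf c}$.
\end{claim}

\begin{proof}
In a perfect matching every switch is open or closed. To cover $Z_s$, exactly one control edge is used for each slot $s$. A control edge can only use ports of open switches, and all ports of an open switch must be covered by control edges. So all the control edges used have the same group $g$, and those with the same $i$ have the same copy $c_i$. They are therefore the control edges of $M(g,\mathbf c)$.

Let $S$ be the vertex set of $g^{\mathbf c}$. The rows and lifts in the matching cover exactly $S$ and the rows disjoint from $S$. No lift contains a guard, so every special row disjoint from $S$ is in the matching. Hence the lifts in the matching cover at most $4\lambda k<ar$ vertices of special rows. Each of them covers at least $a$ such vertices, so there are fewer than $r$ lifts in the matching. A lift meets a row at most once, so they cannot cover a whole row. It follows that they partition $S$. By Claim~\ref{cl:groups}, the only lifts inside $S$ are those in $g^{\mathbf c}$.
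\end{proof}

Use each $M(g,\mathbf c)$ as a color class $k-1$ times. The $k$ edges of $g^{\mathbf c}$ then have only $k-1$ colors between them, so by Claim~\ref{cl:pm} no perfect matching is rainbow. The number of colors is $(1-1/k)|W|n^r$, and $H$ has $rt_n$ vertices, where $t_n=n(Q+kr^2)+C$ and $C$ does not depend on $n$. For a given $t$, take the largest $n$ with $t_n\leq t$, and add the same $t-t_n$ new disjoint edges to every color class.

Fix $Q$ large in terms of $r$, and let $t\to\infty$. By~\eqref{eq:W0} and Claim~\ref{cl:groups}, the number of colors is at least
\[1-\frac1k-\frac{\lambda+O(1)}r\]
times $\binom{rt}{r}$ in the general case, and at least this factor times $t^r$ in the $r$-partite case. As $r\to\infty$, we have $\lambda-\ell\sim\sqrt{\ell\ln\ell}$ and $r/k\sim5\sqrt{\ell\ln\ell}$. So the factor is at least $1-\gamma_r$ for large $r$.
\end{proof}

\section{Concluding remarks and open problems}

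Theorems~\ref{thm:upper} and~\ref{thm:lower} determine $1-F(r,t)/\binom{rt}{r}$ up to a factor that tends to $1$ as $r$ grows. They do not give the exact leading constant of $F(r,t)$ for any individual $r\geq3$, and we have not proved that $F(r,t)/t^r$ converges. The case $r=3$, where Theorem~\ref{thm:all} gives $F(3,t)\leq(4+o(1))t^3$, is the natural place to start.

In the $r$-partite case, our results place $1-f(r,t)/t^r$ between $r^{-2}-o(1)$ and $\gamma_r$ for large $r$. The proof of Lemma~\ref{lem:structure} does not carry over. The cover in Claim~\ref{cl:cover} may put all of its weight on one part, and it then says nothing about the others. We nevertheless expect the construction to be optimal in this setting too.

\begin{conjecture}
For every $\varepsilon>0$, all sufficiently large $r$ and all $t\geq t_0(r)$,
\[f(r,t)\leq\Bigl(1-(1-\varepsilon)\frac{\ln r}r\Bigr)t^r.\]
\end{conjecture}

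Finally, we have not estimated $t_0(r)$. It would be interesting to know whether Theorems~\ref{thm:upper} and~\ref{thm:lower} already hold when $t$ is polynomial in $r$.

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{Al} N.~Alon, Multicolored matchings in hypergraphs, \emph{Mosc. J. Comb. Number Theory} 1 (2011), 3--10.

\bibitem{AFH} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{BDY} D.~Bal, A.~Dudek and Z.~B.~Yilma, On the maximum number of edges in a hypergraph with a unique perfect matching, arXiv:1104.3158.

\bibitem{Bo} B.~Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

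\bibitem{FF} P.~Frankl and Z.~F\"uredi, Colored packing of sets, \emph{Ann. Discrete Math.} 34 (1987), 165--178.

\bibitem{GSS} R.~Glebov, B.~Sudakov and T.~Szab\'o, How many colors guarantee a rainbow matching?, \emph{Electron. J. Combin.} 21 (2014), P1.27.

\bibitem{HJ} J.~Hoffmann-J\o rgensen, Sums of independent Banach space valued random variables, \emph{Studia Math.} 52 (1974), 159--186.

\bibitem{Ka} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{MST} D.~Munh\'a Correia, B.~Sudakov and I.~Tomon, Flattening rank and its combinatorial applications, arXiv:2103.03217.

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PSZ} C.~Pohoata, L.~Sauermann and D.~Zakharov, Sharp bounds for rainbow matchings in hypergraphs, arXiv:2212.07580.

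\bibitem{Ra} R.~Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} 13 (1942), 83--89.

\end{thebibliography}

\end{document}
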